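\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}

\title{Zermelo navigation and the sphere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sphere theorem for non-reversible Finsler metrics is known under a pinching constant that tends to $1$ as the reversibility grows, and Rademacher asked whether $1/4$ is enough. We prove sphere theorems in which the reversibility plays no role, using only quantities preserved by Zermelo navigation with a Killing wind. A closed simply connected Finsler manifold is homeomorphic to a sphere if $1/3\leq K\leq 1$ and the S-curvature vanishes. The same holds under a pinching that depends only on a lower bound for the S-curvature. For Randers metrics, $7/8\leq K\leq 1$ suffices, with no other hypothesis. For arbitrary metrics, we bound the volume of any counterexample. The question with the constant $1/4$ remains open.
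\end{abstract}

\maketitle

\section{Introduction}

The theorem of Berger and Klingenberg \cite{Be60,Kl61} says that a closed simply connected Riemannian manifold with curvature in $(1/4,1]$ is homeomorphic to a sphere. Dazord extended it to reversible Finsler metrics \cite{Da68}, and Kern studied Finsler metrics close to Riemannian ones \cite{Ke71}. For a general Finsler metric $F$, the best result known to us is due to Rademacher \cite{Ra04}: the manifold is a homotopy sphere if the flag curvature satisfies
\begin{equation}\label{rademacher}
\Bigl(\frac{\lambda}{1+\lambda}\Bigr)^2<K\leq 1,\qquad\text{where}\quad \lambda=\max_{F(v)=1}F(-v)
\end{equation}
is the \emph{reversibility}. This is still the working hypothesis in the study of pinched Finsler spheres (see for instance \cite{DD26}). Rademacher left open whether the lower bound can be replaced by $1/4$ \cite{Ra04,Ra04b}. We know of no earlier sphere theorem, even for Randers metrics, with a pinching constant below $1$ that does not depend on $\lambda$.

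Zermelo navigation suggests that $\lambda$ should be irrelevant. Translating the indicatrices of $F$ by a Killing field $W$ does not change the flag curvature, while $\lambda\to\infty$ as the wind becomes critical. On the round sphere this produces the Katok metrics \cite{Ka73,Zi83}. Javaloyes and Vit\'orio \cite{JV14} explained the invariance as follows. Navigation adds the linear function $W$ to the Hamiltonian. For a homothetic wind, this changes the Jacobi curves only by a symplectic map and a reparametrization, and so it changes the flag curvature only by a Schwarzian derivative.

In this paper we use their idea in two ways. First, it tells us which tools to keep. The proof of \cite{Ra04} rests on a lower bound for the length of geodesic loops, which navigation does not preserve. We work instead with Jacobi curves and volume, which it does preserve ($\S$\ref{sec:nav}). Second, the Schwarzian formula has a version for arbitrary winds, and from it we show that pinching forces the wind of a Randers metric to be almost Killing.

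From now on, $(M,F)$ is a closed simply connected Finsler manifold of dimension $n\geq 4$; in lower dimensions $M$ is a sphere for topological reasons. We write $S$ for the S-curvature, on unit vectors, of some smooth positive measure on $M$. In $\S$\ref{sec:det} we compare the determinant of a pinched Jacobi tensor at the times $\pi+u$ and $\pi-u$. In $\S$\ref{sec:count} we combine this with the Morse inequalities to obtain

\begin{thm}\label{thmsphere}
$M$ is homeomorphic to $S^n$ in each of the following cases:
\begin{enumerate}[(i)]
\item $S=0$ and $1/3\leq K\leq 1$;
\item $S\geq -(n-1)\theta$ and $\delta\leq K\leq 1$, where $\theta\geq0$, $1/2\leq\delta<1$ and
\begin{equation}\label{condition}
\sqrt\delta\,\Bigl(\cot(\pi-\pi\sqrt\delta)-\frac{3}{13}\Bigr)\geq 2\theta .
\end{equation}
\end{enumerate}
\end{thm}
\noindent For every $\theta$, condition \eqref{condition} holds once $\delta$ is close enough to $1$, independently of $n$ and $\lambda$. Part $(i)$ goes beyond \eqref{rademacher} as soon as $\lambda>1.37$. Between $1/4$ and $1/3$ we still obtain a connectivity that grows linearly with the dimension.

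\begin{thm}\label{thmconn}
Let $S=0$ and $\delta\leq K\leq1$, with $1/4<\delta<1$, and put $\varrho=\cot(\pi-\pi\sqrt\delta)>0$. Then
\[
\pi_i(M)=0\qquad\text{for}\quad i\leq 1+\frac{2\varrho}{1+2\varrho}\,(n-1).
\]
\end{thm}
\noindent The threshold $1/4$ is sharp here, because complex projective spaces have $\pi_2\neq0$ in every dimension. Our next result makes no assumption on the S-curvature.

\begin{thm}\label{thmvol}
Let $\delta\leq K\leq 1$, with $1/4<\delta<1$. If $M$ is not homeomorphic to $S^n$, then its Busemann--Hausdorff volume is at most
\[
\vol(S^{n-1})\,\Bigl(\frac{\pi(1-\sqrt\delta)}{\delta}\Bigr)^{n}.
\]
\end{thm}
\noindent The integration of Morse inequalities against the Jacobian of the exponential map goes back to Berger and Bott \cite{BB62}. What we add is a comparison between the geodesics of small positive index and those of index zero, which takes the place of the injectivity radius estimate.

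In $\S$\ref{sec:randers} we turn to navigation on a Riemannian manifold with an arbitrary mild wind, that is, to Randers metrics. We show that the pinching itself bounds the S-curvature, and deduce

\begin{thm}\label{thmranders}
If $F$ is a Randers metric and $7/8\leq K\leq 1$, then $M$ is homeomorphic to $S^n$.
\end{thm}
\noindent Thus the reversibility can be removed from the sphere theorem for all Randers metrics, and for all metrics with a given lower bound on the S-curvature. This falls short of a full answer to Rademacher's question: we do not reach the constant $1/4$, and for general metrics we only have Theorem \ref{thmvol}. We return to these points in $\S$\ref{sec:concl}.

\section{Finsler metrics and Zermelo navigation}\label{sec:nav}

In this section we fix the notation and recall some standard facts, for which we refer to \cite{BCS00,Sh01}. Finsler metrics are smooth and strongly convex outside the zero section, and geodesics have unit speed. We put $m=n-1$.

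\subsection{Jacobi curves}
Let $\Sigma_p$ be the indicatrix at $p$, let $\Sigma$ be the union of all the indicatrices, and let $g_v$ be the fundamental tensor. We denote by $\gamma_v$ the geodesic with initial velocity $v\in\Sigma$, and by $\phi_t(v)=\dot\gamma_v(t)$ the geodesic flow.

The $g_{\dot\gamma}$-orthogonal complement of $\dot\gamma$ along a geodesic $\gamma$ carries a metric connection $D$. The normal Jacobi fields are the solutions of $D^2Y+RY=0$, where $R$ is symmetric, and the flag curvatures with pole $\dot\gamma$ are the numbers $g_{\dot\gamma}(RY,Y)/g_{\dot\gamma}(Y,Y)$. In a parallel orthonormal frame along $\gamma_v$, let $J_v$ be the $m\times m$ matrix solution of
\begin{equation}\label{jacobi}
J''+RJ=0,\qquad J(0)=0,\quad J'(0)=I.
\end{equation}
The \emph{Jacobi curve} assigns to $t$ the Lagrangian subspace $\ell(t)$ of the normal Jacobi fields that vanish at $t$. It is a fanning curve in the sense of \cite{AD09}, and $\ell(0)\cap\ell(t)\cong\ker J_v(t)$. By the Morse index theorem, the index of $\gamma_v|_{[0,t]}$ is
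\[
\ind(v,t)=\sum_{0<s<t}\dim\ker J_v(s).
\]

\subsection{Volume and S-curvature}
Let $\mu$ be a smooth positive measure on $M$, written locally as $\varphi\,dx$. The \emph{distortion} and the \emph{S-curvature} are the functions on $\Sigma$ given by
\[
\tau(v)=\log\frac{\sqrt{\det (g_v)_{ij}}}{\varphi},\qquad S(v)=\frac{d}{dt}\Big|_{t=0}\tau(\phi_tv).
\]
Let $\nu_p$ be the Riemannian measure that the fundamental tensor induces on $\Sigma_p$. By the Gauss lemma, the Jacobian of $(t,v)\mapsto\exp_p(tv)$, with respect to $dt\,d\nu_p$ and $\mu$, is
\begin{equation}\label{jacobian}
e^{-\tau(\phi_tv)}\,|\det J_v(t)|.
\end{equation}
The \emph{Liouville measure} $d\Lambda=e^{\tau}\,d\nu_p\,d\mu(p)$ on $\Sigma$ is invariant under $\phi_t$. The \emph{Busemann--Hausdorff measure} is the one for which every unit ball $\{F_p\leq1\}$ has the volume of the Euclidean unit ball. For this measure,
\begin{equation}\label{BH}
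\int_{\Sigma_p}e^{-\tau}\,d\nu_p=\vol(S^{m})\qquad\text{for every $p\in M$.}
\end{equation}

\subsection{What navigation preserves}
Let $W$ be a vector field with $F(-W)<1$. The \emph{translation} $\hat F$ of $F$ by $W$ is the Finsler metric with indicatrices $\Sigma_p+W_p$. Its Legendre dual is $\hat F^*=F^*+W$ \cite[$\S$4]{JV14}, and it clearly has the same Busemann--Hausdorff measure as $F$.

\begin{lemma}\label{lemtrans}
For $v\in\Sigma_p$, put $E=1/(1+g_v(v,W))$. Then $\hat g_{v+W}=E\,g_v$ on $T_v\Sigma_p$, and, for any measure $\mu$,
\[
\hat\tau(v+W)=\tau(v)+\frac{n+1}{2}\log E.
\]
\end{lemma}
\begin{proof}
On $T_v\Sigma_p$, the forms $g_v$ and $\hat g_{v+W}$ are the second fundamental forms of $\Sigma_p$ with respect to $-v$ and $-(v+W)$. Since $v+W\equiv v/E$ modulo $T_v\Sigma_p$, the first claim follows. Now let $e_1,\dots,e_m$ be a $g_v$-orthonormal basis of $T_v\Sigma_p$. The basis $(v+W,e_1,\dots,e_m)$ has volume $E^{m/2}$ for $\hat g_{v+W}$, and volume $1/E$ for $g_v$. This gives the second claim.
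\end{proof}

Suppose that $W$ is a Killing field, with flow $\psi_t$. Then the geodesics of $\hat F$ are the curves $\psi_t(\gamma(t))$, where $\gamma$ is a geodesic of $F$, and the two metrics have the same flag curvatures (\cite[Theorems 1.2 and 1.3]{JV14}; see also \cite{MH07}). Moreover, $E$ is constant along $\gamma$. By Lemma \ref{lemtrans}, the S-curvature of the Busemann--Hausdorff measure is preserved too. So, for this measure, the hypotheses of Theorems \ref{thmsphere}, \ref{thmconn} and \ref{thmvol} are invariant under Killing navigation, whereas \eqref{rademacher} is not.

\section{The determinant of a pinched Jacobi tensor}\label{sec:det}

Throughout this section we fix $1/2<c<1$ and a continuous family $R(t)$ of symmetric $m\times m$ matrices with $c^2I\leq R\leq I$. Let $J$ be the solution of \eqref{jacobi}, and let $\ind(t)$ be the corresponding index. By Sturm comparison, $\det J>0$ on $(0,\pi)$, and $\ind(t)\geq m$ for $t>\pi/c$. For $0<u<\pi/c-\pi$ we define
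\begin{equation}\label{ab}
a(u)=\frac{\sin c(\pi+u)}{\sin c(\pi-u)},\qquad
b(u)=\frac{\sin cu}{c\,\min\{\sin(\pi-u),\,\sin c(\pi-u)\}}.
\end{equation}
Note that $u<\pi$ and $cu<\pi-\pi c<\pi/2$. Our goal is the following estimate.

\begin{prop}\label{propreflect}
If $0<u<\pi/c-\pi$ and $i=\ind(\pi+u)$, then
\begin{align}
|\det J(\pi+u)|&\leq a(u)^{m-i}\,b(u)^{i}\,\det J(\pi-u),\label{relative}\\
|\det J(\pi+u)|&\leq \bigl(c^{-2}\sin\pi c\bigr)^m.\label{absolute}
\end{align}
\end{prop}

\subsection{Reduction to scalar equations}
It is classical that the eigenvalues of a solution of a matrix Riccati equation obey scalar Riccati inequalities (compare \cite{EH90}). We need to follow them through their poles.

\begin{lemma}\label{lemdiag}
Assume that $R$ is real analytic on $[0,\pi/c]$. Then there are analytic functions $r_1,\dots,r_m$ on this interval, with values in $[c^2,1]$, such that the solutions of
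\[
y_j''+r_jy_j=0,\qquad y_j(0)=0,\quad y_j'(0)=1,
\]
satisfy $\det J=y_1\cdots y_m$. Moreover, $\ind(t)$ is the total number of zeros of the $y_j$ in $(0,t)$.
\end{lemma}
\begin{proof}
The matrix $U=J'J^{-1}$ is symmetric and meromorphic, it solves $U'+U^2+R=0$, and $U=I/t+O(t)$ near $0$. Rellich's theorem \cite[Ch.~II, $\S$6]{Kato} says that an analytic one-parameter family of symmetric matrices has an analytic orthonormal basis of eigenvectors. Apply it to $(\det J)\,U$, and call the basis $e_1,\dots,e_m$. The eigenvalues $w_j=\langle Ue_j,e_j\rangle$ are meromorphic, and $w_j'=\langle U'e_j,e_j\rangle$. Hence
\[
w_j'+w_j^2+r_j=0,\qquad\text{where}\quad r_j=\langle Re_j,e_j\rangle\in[c^2,1].
\]
On an interval without poles, $w_j=y_j'/y_j$ for a solution of $y_j''+r_jy_j=0$. By analytic continuation this holds everywhere. As $w_j$ has a pole at $0$, we have $y_j(0)=0$, and we normalize $y_j'(0)=1$.

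The functions $\det J$ and $y_1\cdots y_m$ have the same logarithmic derivative $\operatorname{tr}U$, and both are asymptotic to $t^m$ at $0$. So they are equal.

Finally, $J'(t)$ is injective on $\ker J(t)$, and maps it into the orthogonal complement of the image of $J(t)$, because $J^TJ'$ is symmetric. Therefore $\det J$ vanishes at $t$ to order exactly $\dim\ker J(t)$. Since the zeros of each $y_j$ are simple, the last claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{propreflect}}
Put $t=\pi+u$ and $s=\pi-u$. We may assume that $\det J(t)\neq0$, so that $\ind(t)$ does not change under small perturbations of $R$. The Bernstein polynomials of $R$ on $[0,\pi/c]$ satisfy the same bounds as $R$ and converge to it uniformly. We may thus assume that $R$ is analytic.

Let $y$ be one of the functions given by Lemma \ref{lemdiag}, and let $r$ be its coefficient. By Sturm comparison, $y$ has exactly one zero $t_0$ in $(0,\pi/c]$, and $t_0\geq\pi$. Also, $y(x)/\sin cx$ is non-increasing on $(0,t_0)$, and
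\begin{equation}\label{sturm}
\cot s\leq y'(s)/y(s)\leq c\cot cs.
\end{equation}
Exactly $i$ of the functions $y_j$ have $t_0<t$.

If $t_0>t$, the monotonicity gives $0<y(t)\leq a\,y(s)$. It also gives $y(t)\leq c^{-1}\sin ct\leq c^{-1}\sin\pi c$.

Assume now that $t_0<t$. The same comparison, started at $t_0$, yields
\begin{equation}\label{after}
|y(t)|\leq|y'(t_0)|\,\frac{\sin c(t-t_0)}{c}\leq|y'(t_0)|\,\frac{\sin cu}{c}.
\end{equation}
Let $t_1$ be the maximum point of the strictly concave function $y|_{[0,t_0]}$. On $[0,t_1]$ we have $(y'^2+c^2y^2)'=2(c^2-r)yy'\leq0$, and on $[t_1,t_0]$ we have $(y'^2+y^2)'=2(1-r)yy'\leq0$. In particular,
\begin{equation}\label{slope}
|y'(t_0)|\leq y(t_1)\leq1/c.
\end{equation}
If $s\geq t_1$, then $y'(s)\leq0$, and by \eqref{sturm},
\[
y'(t_0)^2\leq y'(s)^2+y(s)^2\leq y(s)^2/\sin^2s.
\]
If $s<t_1$, then $y'(s)>0$, and by \eqref{sturm} and \eqref{slope},
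\[
y'(t_0)^2\leq y(t_1)^2\leq c^{-2}y'(s)^2+y(s)^2\leq y(s)^2/\sin^2cs.
\]
In both cases \eqref{after} gives $|y(t)|\leq b\,y(s)$. Moreover, \eqref{after} and \eqref{slope} give $|y(t)|\leq c^{-2}\sin\pi c$. Multiplying these bounds over $j=1,\dots,m$, we obtain \eqref{relative} and \eqref{absolute}.\qed

\subsection{Estimates for $a$ and $b$}

\begin{lemma}\label{lemab}
Put $\varrho=\cot(\pi-\pi c)$ and $T=\tan cu$. Then:
\begin{enumerate}[(i)]
\item $a\leq e^{-2\varrho T}$ and $b\leq e^{T}$;
\item if $c^2=1/3$, then $ab\leq1$;
\item if $c^2\geq1/2$, then $ab\leq e^{-2(\varrho-3/13)T}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $0<\varrho T<1$ and $\sin c(\pi\pm u)=\sin(\pi c)\cos(cu)(1\mp\varrho T)$. Therefore
\[
a=\frac{1-\varrho T}{1+\varrho T}\leq e^{-2\varrho T},
\]
and $b=\max\{b_1,b_2\}$, where
\[
b_1=\frac{\sin cu}{c\sin u},\qquad b_2=\frac{T}{c\sin(\pi c)\,(1+\varrho T)}.
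\]
Since $c>1/2$, we have $c^{-1}\sin cu\leq2\sin(u/2)$, and so $b_1\leq1/\cos(u/2)\leq\sqrt{1+T^2}$. The function $\frac{12}{13}T-\log(1+T^2)$ vanishes at $0$. Its only local minimum is at $T=3/2$, where its value is $\frac{18}{13}-\log\frac{13}{4}>0$. Hence
\begin{equation}\label{b1}
b_1\leq e^{6T/13}.
\end{equation}

If $c^2\geq1/2$, then $(1+c)(\pi-u)>(1+c)(2-1/c)\pi\geq\pi$. This implies that $\sin(\pi-u)\leq\sin c(\pi-u)$, so $b=b_1$. Thus \eqref{b1} proves $(iii)$, and also $(i)$ in this range.

If $c^2<1/2$, then $c\sin\pi c\geq1/2$, because this function of $c$ is log-concave and is at least $1/2$ at $c=1/2$ and at $c=1/\sqrt2$. Then $b_2\leq2T\leq e^T$, which completes $(i)$.

Finally, let $c^2=1/3$. Then $\varrho\geq\pi(c-\frac12)>0.24>\frac3{13}$, so $ab_1\leq1$ by \eqref{b1}. Writing $w=\varrho T$ and using $(1+w)^2-8w(1-w)=(1-3w)^2$, we get
\[
ab_2=\frac{1}{c\,|\cos\pi c|}\cdot\frac{w(1-w)}{(1+w)^2}\leq\frac{1}{8c\,|\cos\pi c|}<1,
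\]
since $8c>4.6$ and $|\cos\pi c|>0.24$.
\end{proof}

\section{Counting geodesics of low index}\label{sec:count}

In this section we assume that $c^2\leq K\leq1$, with $1/2<c<1$, and we prove Theorems \ref{thmsphere}, \ref{thmconn} and \ref{thmvol}.

\subsection{The Morse inequalities}
Let $N_i(p,q)$ be the number of geodesics of index $i$ from $p$ to $q$. For each $p$, by Sard's theorem, almost every $q$ is different from $p$ and is not conjugate to $p$ along any geodesic. Consider such a pair $(p,q)$. The geodesics from $p$ to $q$ of index less than $m$ have length at most $\pi/c$, so there are finitely many of them. Those of index $1,\dots,m-1$ have length greater than $\pi$.

Let $\beta_i$ be the Betti numbers of the loop space $\Omega M$ over some field. The Morse inequalities for Finsler geodesics between non-conjugate points \cite{CJM10} give
\begin{equation}\label{morse}
N_i\geq\beta_i,\qquad N_1-N_0\geq\beta_1-\beta_0.
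\end{equation}
Here $\beta_0=1$, as $M$ is simply connected.

\begin{lemma}\label{lemmorse}
Let $1\leq j\leq m-1$. If $M$ is not $(j+1)$-connected, then for every $p$ and almost every $q$,
\[
N_1(p,q)+\dots+N_j(p,q)\geq N_0(p,q)\geq1.
\]
\end{lemma}
\begin{proof}
Let $\pi_{i+1}(M)$ be the first non-trivial homotopy group, so that $1\leq i\leq j$. By the Hurewicz theorem it is finitely generated and isomorphic to $H_i(\Omega M;\mathbb Z)$. Hence $\beta_i\geq1$ over a suitable field. If $i=1$, then \eqref{morse} gives $N_1\geq N_0$. If $i\geq2$, it gives $N_1\geq N_0-1$ and $N_i\geq1$. In both cases $N_0\geq\beta_0=1$.
\end{proof}

By the area formula and \eqref{jacobian},
\begin{equation}\label{area}
\int_MN_i(p,q)\,d\mu(q)=\int_{\Sigma_p}\int_{\{t\,:\,\ind(v,t)=i\}}e^{-\tau(\phi_tv)}\,|\det J_v(t)|\,dt\,d\nu_p(v).
\end{equation}

\begin{prop}\label{propcriterion}
Assume that $S\geq-m\theta$, and let $1\leq j\leq m-1$. If
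\begin{equation}\label{criterion}
a(u)^{m-i}\,b(u)^i\,e^{2m\theta u}\leq1\qquad\text{for $1\leq i\leq j$ and $0<u<\pi/c-\pi$,}
\end{equation}
then $M$ is $(j+1)$-connected.
\end{prop}
\begin{proof}
Fix $p\in M$, and let $f_v(t)$ be the integrand in \eqref{area}. The bound on $S$ gives $\tau(\phi_{\pi+u}v)\geq\tau(\phi_{\pi-u}v)-2m\theta u$. By \eqref{relative} and \eqref{criterion}, it follows that
\[
f_v(\pi+u)\leq f_v(\pi-u)\qquad\text{whenever}\quad 1\leq\ind(v,\pi+u)\leq j.
\]
We have $2\pi-\pi/c>0$. On $(0,\pi)$ the function $f_v$ is positive and the index is zero. Therefore
\begin{align*}
\int_M(N_1+\dots+N_j)\,d\mu(q)&\leq\int_{\Sigma_p}\int_{2\pi-\pi/c}^{\pi}f_v(t)\,dt\,d\nu_p\\
&<\int_{\Sigma_p}\int_0^\pi f_v(t)\,dt\,d\nu_p\leq\int_MN_0\,d\mu(q).
\end{align*}
Lemma \ref{lemmorse} now shows that $M$ is $(j+1)$-connected.
\end{proof}

\subsection{Proof of Theorems \ref{thmsphere} and \ref{thmconn}}
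We use the following standard fact. A closed $\lfloor n/2\rfloor$-connected $n$-manifold is a homotopy sphere, by Poincar\'e duality and the Hurewicz theorem, and so it is homeomorphic to $S^n$ \cite{Sm61,Fr82}.

\begin{proof}[Proof of Theorem \ref{thmsphere}]
It is enough to check \eqref{criterion} for $j=\lfloor n/2\rfloor-1$. For $i\leq j$ we have $m-2i\geq0$ and $a^{m-i}b^i=a^{m-2i}(ab)^i$. So it suffices to show that
\[
a\leq e^{-2\theta u}\qquad\text{and}\qquad ab\leq e^{-4\theta u}.
\]
In case $(i)$, take $c^2=1/3$ and $\theta=0$, and apply parts $(i)$ and $(ii)$ of Lemma \ref{lemab}. In case $(ii)$, take $c^2=\delta$. Condition \eqref{condition} reads $c(\varrho-3/13)\geq2\theta$. Since $T\geq cu$, both inequalities follow from parts $(i)$ and $(iii)$ of Lemma \ref{lemab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconn}]
Take $c^2=\delta$ and $\theta=0$, and let $j\leq m-1$ be the integer part of $2\varrho m/(1+2\varrho)$. If $j=0$ there is nothing to prove. Otherwise, for $1\leq i\leq j$, part $(i)$ of Lemma \ref{lemab} gives
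\[
a^{m-i}b^i\leq e^{T(i-2\varrho(m-i))}\leq1,
\]
and Proposition \ref{propcriterion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thmvol}}
Let $c^2=\delta$ and $j=\lfloor n/2\rfloor-1$, and let $\mu$ be the Busemann--Hausdorff measure. As $M$ is not homeomorphic to $S^n$, it is not $(j+1)$-connected. We integrate the inequality of Lemma \ref{lemmorse} over $M\times M$. Using \eqref{area}, \eqref{absolute} and $d\nu_p\,d\mu=e^{-\tau}d\Lambda$, we obtain
\[
\mu(M)^2\leq\Bigl(\frac{\sin\pi c}{c^2}\Bigr)^m\int_\pi^{\pi/c}\int_\Sigma e^{-\tau(v)}\,e^{-\tau(\phi_tv)}\,d\Lambda(v)\,dt.
\]
By the Cauchy--Schwarz inequality, the invariance of $\Lambda$ and \eqref{BH}, the inner integral is at most
\[
\int_\Sigma e^{-2\tau}\,d\Lambda=\vol(S^m)\,\mu(M).
\]
Both $c^{-2}\sin\pi c$ and $\pi/c-\pi$ are bounded by $\pi(1-c)/c^2$, and the theorem follows.\qed

\section{Flag curvature of Randers metrics under an arbitrary wind}\label{sec:randers}

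Every Randers metric $F$ is the translation of a Riemannian metric $h$ by a vector field $W$ with $|W|<1$ \cite{BRS04}. In this section, norms and the connection $\nabla$ refer to $h$, the measure $\mu$ is the volume of $h$, and
\[
k=\tfrac12\mathcal L_Wh.
\]
Bao, Robles and Shen proved that $W$ is homothetic if the flag curvature is constant \cite{BRS04}; on a closed manifold this means that $k=0$. We prove a quantitative version of this fact in $\S$\ref{sec:killing}, and deduce Theorem \ref{thmranders} in $\S$\ref{sec:proofranders}.

\subsection{The Schwarzian formula}
Write the velocity of a geodesic $\gamma$ of $F$ as $\dot\gamma=v+W$, with $|v|=1$. Its momentum is $\xi=E\,h(v,\cdot)$, where $E=1/(1+h(v,W))$. Put $\sigma=k(v,v)$. Hamilton's equations for $F^*(\xi)=|\xi|+\xi(W)$ give $\nabla_{\dot\gamma}\xi=-\xi(\nabla_{\cdot}W)$, that is,
\begin{equation}\label{hamilton}
\dot E=-\sigma E,\qquad\nabla_{\dot\gamma}v=\sigma v-(\nabla W)^*v,
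\end{equation}
where the star denotes the adjoint. By Lemma \ref{lemtrans}, we have $g_{\dot\gamma}=E\,h$ on $v^\perp$, and
\begin{equation}\label{Sranders}
S(v+W)=-\frac{n+1}{2}\,k(v,v).
\end{equation}

To compute the flag curvature we pass to the frame that moves with the wind, using the known correspondence with light rays (see \cite{GHWW09,CJS14}). Let $G$ be the Lorentzian metric on $\R\times M$ which induces $h$ on the slices $\{t\}\times M$ and for which $N=\partial_t+W$ is a timelike unit normal to them. The second fundamental form of the slices is $k$. The covector $\xi-dt$ has squared $G$-norm $|\xi|^2-(1-\xi(W))^2$, which vanishes when $F^*(\xi)=1$. Hence the graph $t\mapsto(t,\gamma(t))$ is a lightlike pregeodesic. Its velocity is $L=N+v$, and it has an affine parameter $s$ with $dt/ds=E$.

Let $\mathcal R$ be the curvature tensor of $G$. For $h$-orthonormal vectors $v$ and $Y$, let $K(v,Y)$ be the curvature of the flag with pole $v+W$ and transverse edge $Y$.

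\begin{prop}\label{propschwarz}
If $\{s,t\}$ denotes the Schwarzian derivative, then
\begin{equation}\label{schwarz}
K(v,Y)=G\bigl(\mathcal R(Y,L)L,Y\bigr)+\tfrac12\{s,t\},\qquad\tfrac12\{s,t\}=\tfrac12\dot\sigma-\tfrac14\sigma^2.
\end{equation}
\end{prop}
\begin{proof}
Identify $(v^\perp,h)$ isometrically with $L^\perp/\R L$ along the graph of $\gamma$. Let $\bar D$ be the derivative with respect to $t$ that $G$ induces on this bundle, and let $\bar R$ be the endomorphism induced by $\mathcal R(\cdot,L)L$.

A normal Jacobi field $Y$ of $F$ comes from a variation of $\gamma$ by unit speed geodesics, whose graphs are lightlike pregeodesics. Passing to affine parameters changes the variation field by a multiple of $L$. So $Y$ solves the Jacobi equation of $G$ modulo $L$, namely
\[
E\bar D(E\bar DY)+E^2\bar RY=0.
\]
In terms of the connection $\tilde D=E^{-1/2}\bar DE^{1/2}$, this reads
\[
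\tilde D^2Y+\tilde RY=0,\qquad\text{where}\quad\tilde R=\bar R-\frac{(\sqrt E)''}{\sqrt E}=\bar R+\tfrac12\{s,t\}.
\]
Write $\tilde D=D+A$ and subtract the equation $D^2Y+RY=0$. We get
\[
2A\,DY+(DA+A^2+\tilde R-R)Y=0.
\]
Since $Y$ and $DY$ can be prescribed at any instant, $A=0$ and $R=\tilde R$. As $g_{\dot\gamma}$ is a multiple of $h$ on $v^\perp$, the first formula follows. The second is a consequence of $\dot E=-\sigma E$.
\end{proof}
\noindent When $W$ is homothetic, $\sigma$ is constant, and the Schwarzian term is the constant $-\sigma^2/4$ that appears, with another normalization, in \cite[Theorem 1.3]{JV14}.

\subsection{Pinching makes the wind almost Killing}\label{sec:killing}

\begin{prop}\label{propkilling}
If the flag curvature of a closed Randers manifold takes values in an interval of length $\varepsilon>0$, then
\[
k\leq\Bigl(\frac{8}{\sqrt3}+\sqrt6\Bigr)\sqrt\varepsilon\;h.
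\]
\end{prop}
\begin{proof}
We first expand \eqref{schwarz}. The Codazzi equation gives
\[
G(\mathcal R(Y,v)N,Y)=(\nabla_Yk)(v,Y)-(\nabla_vk)(Y,Y),
\]
and \eqref{hamilton} gives
\[
\dot\sigma=(\nabla_{v+W}k)(v,v)-2k\bigl(v,(\nabla W)^*v\bigr)+2\sigma^2.
\]
Consequently, at each point there are quadratic forms $Q_1$ and $Q_2$ such that
\begin{equation}\label{expansion}
\begin{split}
K(v,Y)={}&G(\mathcal R(Y,v)v,Y)+Q_1(Y)+Q_2(v)+\tfrac34k(v,v)^2\\
&+2\bigl[(\nabla_Yk)(v,Y)-(\nabla_vk)(Y,Y)\bigr]+\tfrac12(\nabla_vk)(v,v).
\end{split}
\end{equation}
Given orthonormal vectors $e_1,e_2$, put
\[
v_x=\cos x\,e_1+\sin x\,e_2,\qquad Y_x=-\sin x\,e_1+\cos x\,e_2,\qquad\kappa(x)=K(v_x,Y_x).
\]
Then $\kappa$ is a trigonometric polynomial of degree at most $4$, with oscillation at most $\varepsilon$. The first term of \eqref{expansion} is constant in $x$. The term in brackets is a pure first harmonic, because $\mathcal R(Y_x,v_x)$ does not depend on $x$.

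\emph{Step 1: the fourth harmonic.} Let $e_1$ and $e_2$ be eigenvectors for the largest and the smallest eigenvalue of $k$, and let $\Delta$ be the difference of these eigenvalues. Only $\frac34k(v_x,v_x)^2$ contributes to the fourth harmonic of $\kappa$, which is therefore $\frac{3}{32}\Delta^2\cos4x$. The average of $\kappa$ over the four translations by multiples of $\pi/2$ is this harmonic plus a constant, and its oscillation is at most $\varepsilon$. Thus $\frac3{16}\Delta^2\leq\varepsilon$, and at every point of $M$,
\begin{equation}\label{spread}
\Delta\leq\Delta_0:=4\sqrt{\varepsilon/3}.
\end{equation}

\emph{Step 2: the odd harmonics.} Now let $e_1,e_2$ be any orthonormal pair, and put
\[
A_1=(\nabla_{e_1}k)(e_1,e_1),\quad A_2=(\nabla_{e_1}k)(e_2,e_2),\quad A_3=(\nabla_{e_2}k)(e_1,e_2).
\]
The function $\kappa_o(x)=\frac12(\kappa(x)-\kappa(x+\pi))$ is given by the second line of \eqref{expansion}. Differentiating twice,
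\[
\kappa_o''(0)=-2(A_3-A_2)+\tfrac12\bigl(-3A_1+2A_2+4A_3\bigr)=\tfrac32(2A_2-A_1).
\]
On the other hand, $\kappa_o$ has degree at most $3$ and $|\kappa_o|\leq\varepsilon/2$. Bernstein's inequality gives $|\kappa_o''|\leq9\varepsilon/2$. Hence
\begin{equation}\label{gradient}
|2A_2-A_1|\leq3\varepsilon.
\end{equation}

\emph{Step 3: the wind is mild.} Fix $p\in M$. Let $k_{\max}$ be the largest eigenvalue of $k$ at $p$, and let $Y_0$ be a corresponding unit eigenvector. Take a unit speed $h$-geodesic $\alpha:\R\to M$ with $\alpha(0)=p$ and $\dot\alpha(0)\perp Y_0$, and extend $Y_0$ to an $h$-parallel field $Y$ along $\alpha$. The function
\[
\chi=2k(Y,Y)-k(\dot\alpha,\dot\alpha)
\]
satisfies $\chi(0)\geq k_{\max}$, and $|\chi'|\leq3\varepsilon$ by \eqref{gradient}. By \eqref{spread},
\[
\chi\leq k(\dot\alpha,\dot\alpha)+2\Delta_0=\bigl(h(W,\dot\alpha)\bigr)'+2\Delta_0.
\]
Integrating over $[-d,d]$ and using $|W|<1$, we find
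\[
2d\,k_{\max}-3\varepsilon d^2\leq\int_{-d}^d\chi\leq2+4d\,\Delta_0.
\]
The choice $d=\sqrt{2/(3\varepsilon)}$ gives $k_{\max}\leq2\Delta_0+\sqrt{6\varepsilon}$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thmranders}}\label{sec:proofranders}
Proposition \ref{propkilling}, with $\varepsilon=1/8$, gives
\[
k\leq\Bigl(\sqrt{8/3}+\frac{\sqrt3}{2}\Bigr)h\leq\frac52\,h.
\]
Since $n\geq4$, we have $n+1\leq\frac53(n-1)$. By \eqref{Sranders}, it follows that $S\geq-(n-1)\theta$ with $\theta=25/12$. For $\delta=7/8$ we have $\sqrt\delta>0.935$ and $\cot(\pi-\pi\sqrt\delta)>4.8$. Therefore
\[
\sqrt\delta\,\Bigl(\cot(\pi-\pi\sqrt\delta)-\frac3{13}\Bigr)>4.27>\frac{25}{6}=2\theta,
\]
and part $(ii)$ of Theorem \ref{thmsphere} applies.\qed

\section{Conclusions and consequences}\label{sec:concl}

The Katok metrics have $K=1$, $S=0$ and the Busemann--Hausdorff volume of the round sphere, and their reversibility is arbitrarily large. Theorems \ref{thmsphere} and \ref{thmranders} apply to all of them, with a pinching margin that does not shrink as the wind becomes critical. By contrast, \eqref{rademacher} covers the range $7/8\leq K\leq1$ only when $\lambda<14.5$.

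The proofs of Theorems \ref{thmsphere} and \ref{thmconn} use the bounds on $K$ and $S$ only along the geodesics that leave a single point. They use neither an injectivity radius estimate nor triangle comparison. For Riemannian sphere theorems under radial pinching, see \cite{Ma93}.

Two gaps separate our results from a complete answer to Rademacher's question. The first is the constant. The reflection at time $\pi$ is exact for the Fubini--Study metric with $1/4\leq K\leq1$, where $\det J(t)=\sin t\,(2\sin(t/2))^{n-2}$ and so $|\det J(\pi+u)|=\det J(\pi-u)$. However, our bounds do not control all the indices up to $n/2-1$ when $\delta$ is close to $1/4$. The constants $1/3$ and $7/8$ have not been optimized.

The second gap is the S-curvature. Suppose that, in a fixed dimension, there were closed simply connected manifolds, not homeomorphic to spheres, with $\delta_j\leq K\leq1$ and $\delta_j\to1$. By Theorem \ref{thmvol}, their Busemann--Hausdorff volumes would tend to zero. By Theorem \ref{thmsphere}, the minimum of the S-curvature would tend to $-\infty$, for every choice of measures. Theorem \ref{thmranders} excludes such a sequence among Randers metrics. We do not know how to exclude it in general.

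\end{document}
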